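\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{prob}[theo]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remk}[theo]{Remark}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\title[Non-regular elements with almost simple spectrum]{Non-regular elements with almost simple spectrum: a uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G05, 17B22}
\maketitle

{\it Abstract} We give a short proof of a theorem of Testerman and Zalesski. Suppose that a semisimple element of a simple algebraic group is neither regular nor central, and has at most one repeated eigenvalue on a non-trivial irreducible module. The theorem says that the module is then a natural module of a classical group, up to twists and low rank isomorphisms. We show, by one argument for all types and characteristics, that the highest weight is $q\om_i$, where $q$ is a power of the characteristic exponent and the $i$-th diagonal entry of the inverse Cartan matrix is at most $1$. The list of modules is read off from this inequality.

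\medskip
Keywords: simple algebraic groups, eigenvalue multiplicities, non-regular elements, root systems

\section{Introduction}

The eigenvalues of a single group element are sometimes enough to identify an irreducible representation. This note deals with one instance. A diagonalizable matrix has \emph{almost simple spectrum} if no two distinct eigenvalues are both repeated. An element of a simple algebraic group $G$ is \emph{regular} if the dimension of its centralizer is the rank of $G$. Our subject is the following question.

\begin{prob}\label{prob}
On which irreducible $G$-modules can a non-regular, non-central semisimple element of $G$ have almost simple spectrum?
\end{prob}

Problem~\ref{prob} was solved by Testerman and Zalesski in \cite{TZ21}. Their answer is the starting point of the work on regular elements in \cite{TZ23} and of the multiplicity bounds in \cite{Z23}. Both papers quote it, and we know of no proof besides the original one. We state it in terms of highest weights. By a \emph{$p$-power} we mean an integer $p^k$, $k\geq0$, if $p>0$, and the integer $1$ if $p=0$.

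\begin{theo}\label{main}
{\rm \cite[Theorem 1.3]{TZ21}}
Let $F$ be an algebraically closed field of characteristic $p\geq0$, let $G$ be a simply connected simple algebraic group over $F$, and let $V$ be an irreducible $G$-module of highest weight $\lam\neq0$. Suppose that a semisimple element $s\in G$ is neither regular nor central and has almost simple spectrum on $V$. Then $\lam=q\om_i$ for a $p$-power $q$, and one of the following holds:
\begin{enumerate}
\item[\rm(1)] $G=A_n$, $i\in\{1,n\}$ and $\dim V=n+1$;
\item[\rm(2)] $G=B_n$, $i=1$ and $\dim V=2n+1$ $(2n$ if $p=2)$;
\item[\rm(3)] $G=C_n$ or $D_n$, $i=1$ and $\dim V=2n$;
\item[\rm(4)] $G=A_3$, $i=2$ and $\dim V=6$;
\item[\rm(5)] $G=C_2$, $i=2$ and $\dim V=5$ $(4$ if $p=2)$;
\item[\rm(6)] $G=D_4$, $i\in\{3,4\}$ and $\dim V=8$.
\end{enumerate}
\end{theo}

(In \cite{TZ21} the group $B_n$ with $p=2$ is replaced by $C_n$; we do not need this convention.)

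The proof in \cite{TZ21} uses Premet's theorem on weights \cite{Pr}, a theorem of Suprunenko and Zalesski on restrictions to commuting subsystem subgroups \cite{SZ05}, and the classification in \cite{TZ15} of the modules whose non-zero weights have multiplicity $1$. It also treats $A_2$, $A_3$, $C_2$, $G_2$, the orthogonal groups, and $C_n$ with $p=2$ by separate calculations.

The proof in Sections 2--4 uses none of these results, nor any reduction to $p$-restricted weights. It starts from an observation already used in \cite[\S6.2]{TZ21}: if a root $\al$ has $\al(s)=1$, then a weight and its reflection in $\al$ take the same value on $s$. What is new is the rest of the argument. We divide the roots $\ga$ with $(\lam,\ga)>0$ into two parts, according to whether $\ga(s)=1$, and compute inner products between the parts. This gives $\lam=q\om_i$, and shows that the coefficient of $\al_i$ in $\om_i$ is at most $1$. The type of $G$ matters only when this last condition is looked up in a table.

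The other theorem in the introduction of \cite{TZ21} concerns weight multiplicities. There it is proved first and used in the proof of Theorem~\ref{main}. We do not need it, and in Section 5 we recover it from Theorem~\ref{main} and a short argument for regular elements.

\begin{theo}\label{mult}
{\rm \cite[Theorem 1.2]{TZ21}}
For an irreducible $G$-module $V$, the following are equivalent:
\begin{enumerate}
\item[\rm(1)] some non-central semisimple element of $G$ has almost simple spectrum on $V$;
\item[\rm(2)] every non-zero weight of $V$ has multiplicity $1$.
\end{enumerate}
\end{theo}

\medskip
{\bf Notation} Let $F$, $p$ and $G$ be as in Theorem~\ref{main}, and let $n$ be the rank of $G$. We take $n\geq3$ for $B_n$, $n\geq2$ for $C_n$ and $n\geq4$ for $D_n$. Modules are rational and finite-dimensional.

Let $T$ be a maximal torus, with root system $\Phi$, Weyl group $W$ and root subgroups $U_\al$. The simple roots $\al_1,\dots,\al_n$ and the fundamental weights $\om_1,\dots,\om_n$ are numbered as in \cite{Bo}. We write $(\ ,\ )$ for a $W$-invariant inner product on the real span of $\Phi$, and set $\langle\mu,\al\rangle=2(\mu,\al)/(\al,\al)$. The reflection in $\al$ is $w_\al:\mu\mapsto\mu-\langle\mu,\al\rangle\al$, and $W_\lam$ is the stabilizer of $\lam$ in $W$. The set of weights of a module $V$ is the $W$-stable set $\Om(V)$. The irreducible module of highest weight $\lam$ is $V_\lam$.

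Every semisimple element is conjugate into $T$, so we always take $s\in T$. The group $C_G(s)^\circ$ is generated by $T$ and the $U_\al$ with $\al(s)=1$ \cite[Theorem 14.2]{MT}. Thus $s$ is regular when no root has value $1$ on $s$, and central when all roots do.

\section{Preliminaries}

The first lemma is a standard fact about groups of semisimple rank one. We include its proof. Its usefulness comes from the fact that, for a $p$-power $q$, the only $q$-th root of unity in $F$ is $1$.

\begin{lemma}\label{string}
Let $V$ be a $G$-module, $\mu\in\Om(V)$ and $\be\in\Phi$. If $(\mu,\be)>0$, then $\mu-q\be\in\Om(V)$ for some $p$-power $q$.
\end{lemma}

\begin{proof}
Let $v\neq0$ have weight $\mu$, and let $x:F\to U_{-\be}$ be an isomorphism of algebraic groups. Then
$$x(t)v=v+\sum_{j\geq1}t^jv_j,$$
where $v_j$ is zero or has weight $\mu-j\be$ \cite[II.1.19]{Ja}.

Suppose that all $v_j$ vanish. The set $U_\be TU_{-\be}$ is dense in the group $H=\langle T,U_\be,U_{-\be}\rangle$, so the $H$-module generated by $v$ is spanned by $U_\be v$. Its weights therefore have the form $\mu+j\be$ with $j\geq0$. This is impossible, since $w_\be\mu=\mu-\langle\mu,\be\rangle\be$ is one of them.

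Let $q$ be minimal with $v_q\neq0$. Comparing the components of weight $\mu-q\be$ in $x(t+u)v=x(t)x(u)v$, we get $(t+u)^q=t^q+u^q$ for all $t,u\in F$. Hence $q$ is a $p$-power.
\end{proof}

Let $c_i$ be the coefficient of $\al_i$ when $\om_i$ is written in terms of the simple roots. This is the $i$-th diagonal entry of the inverse Cartan matrix. As $\om_i$ is orthogonal to the other simple roots,
$$c_i=(\om_i,\om_i)/(\om_i,\al_i).$$

\begin{lemma}\label{table}
We have $c_i\leq1$ precisely for the pairs $(G,i)$ listed in Theorem~{\rm\ref{main}}.
\end{lemma}

\begin{proof}
The values of $c_i$, taken from \cite[Planches I--IX]{Bo}, are as follows.
$$\begin{array}{|l|l|}
\hline
A_n& i(n+1-i)/(n+1)\\
B_n,\ C_n& i\ \text{ for } i<n;\quad n/2\ \text{ for } i=n\\
D_n& i\ \text{ for } i<n-1;\quad n/4\ \text{ for } i=n-1,n\\
E_6& 4/3,\ 2,\ 10/3,\ 6,\ 10/3,\ 4/3\\
E_7& 2,\ 7/2,\ 6,\ 12,\ 15/2,\ 4,\ 3/2\\
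E_8& 4,\ 8,\ 14,\ 30,\ 20,\ 12,\ 6,\ 2\\
F_4& 2,\ 6,\ 6,\ 2\\
G_2& 2,\ 2\\
\hline
\end{array}$$
For $A_n$ the inequality reads $(i-1)(n-i)\leq1$. The other rows are immediate.
\end{proof}

\section{Mixed pairs and a partial proof of Theorem~\ref{main}}

In this section and the next, $V$, $\lam=\sum a_j\om_j$ and $s\in T$ satisfy the hypotheses of Theorem~\ref{main}. Set
$$\Psi=\{\al\in\Phi:\al(s)=1\},\qquad N=\{\ga\in\Phi:(\lam,\ga)>0\}.$$
Then $\Psi=-\Psi$ and $\emptyset\neq\Psi\neq\Phi$. The set $N$ is $W_\lam$-stable, and consists of the positive roots that involve some $\al_j$ with $a_j>0$.

\begin{lemma}\label{parts}
After replacing $s$ by a $W$-conjugate, the sets $N\cap\Psi$ and $N\setminus\Psi$ are both non-empty.
\end{lemma}

\begin{proof}
Let $\al\in\Psi$. As $W$ acts irreducibly on the real span of $\Phi$, we have $(\lam,w\al)\neq0$ for some $w\in W$. Conjugating $s$ by $w$ replaces $\Psi$ by $w\Psi$, which meets $N$.

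Next choose $\al_i\in N$. The sum of the simple roots along a path in the Dynkin diagram is a root, and this root lies in $N$ if the path starts at $\al_i$. So each simple root belongs to $N$ or is a difference of two elements of $N$. If $N$ were contained in $\Psi$, every root would have value $1$ on $s$, contrary to $\Psi\neq\Phi$.
\end{proof}

We fix such a conjugate $s$ from now on.

\begin{defn}
The sets $N\cap\Psi$ and $N\setminus\Psi$ are the \emph{parts} of $N$. Two roots of $N$ form a \emph{mixed pair} if they lie in different parts.
\end{defn}

The hypothesis on the spectrum enters only through the next lemma.

\begin{lemma}\label{orth}
Let $\mu\in\Om(V)$ with $\mu(s)=\lam(s)$, let $\be\in\Phi\setminus\Psi$, and let $q$ be a $p$-power. If $\mu-q\be\in\Om(V)$, then $\mu-q\be$ is orthogonal to every root of $\Psi$.
\end{lemma}

\begin{proof}
Suppose that $\nu\in\Om(V)$ is not orthogonal to some $\al\in\Psi$. Then $\nu$ and $w_\al\nu$ are distinct weights with the same value on $s$, so $\nu(s)$ is the unique repeated eigenvalue. As $N\cap\Psi\neq\emptyset$, this applies to $\lam$. Hence every such $\nu$ satisfies $\nu(s)=\lam(s)$. But $(\mu-q\be)(s)=\lam(s)\be(s)^{-q}\neq\lam(s)$.
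\end{proof}

\begin{lemma}\label{mixed}
Let $\ga,\de$ be a mixed pair. Then
\begin{enumerate}
\item[\rm(1)] $(\ga,\de)>0$;
\item[\rm(2)] if $\ga=w\al_i$ with $w\in W_\lam$, then $a_i$ is a $p$-power and $(\lam,\de)=a_i(\ga,\de)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By symmetry we may assume that $\ga\notin\Psi$ and $\de\in\Psi$. Lemmas~\ref{string} and~\ref{orth} give a $p$-power $q$ with $(\lam-q\ga,\de)=0$. So $q(\ga,\de)=(\lam,\de)>0$.

(2) Put $a=a_i=\langle\lam,\ga\rangle$ and $f(t)=(\lam-t\ga,\de)$. By (1), $f$ is strictly decreasing. The root $w^{-1}\de$ lies in $N$ and differs from $\al_i$, so $w_{\al_i}w^{-1}\de$ is a positive root. Therefore
$$f(a)=(w_\ga\lam,\de)=(\lam,w_{\al_i}w^{-1}\de)\geq0.$$
By Lemma~\ref{string}, $\lam-q\ga\in\Om(V)$ for some $p$-power $q$. Its image $\lam-(a-q)\ga$ under $w_\ga$ is also a weight, so $q\leq a$ because $\lam$ is the highest weight. Set $m=\max(q,a-q)$ and $\mu=\lam-m\ga$. Then $\mu\in\Om(V)$ and $a/2\leq m\leq a$.

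We claim that $f(m)\leq0$. If $\ga\notin\Psi$, then $\de\in\Psi$, and Lemma~\ref{orth} gives $f(m)\leq f(q)=0$. If $\ga\in\Psi$, then $\de\notin\Psi$ and $\mu(s)=\lam(s)$. Suppose in this case that $f(m)=(\mu,\de)>0$. By Lemmas~\ref{string} and~\ref{orth}, there is a $p$-power $q'$ with $(\mu-q'\de,\ga)=0$. This is impossible, since $(\de,\ga)>0$, while $m\geq a/2$ gives $(\mu,\ga)\leq0$.

Thus $0\leq f(a)\leq f(m)\leq0$. It follows that $f(a)=0$ and $m=a$. As $q>0$, the latter means that $a=q$.
\end{proof}

\begin{propo}\label{fund}
We have $\lam=q\om_i$ for some $i$ and some $p$-power $q$.
\end{propo}

\begin{proof}
Choose $i$ with $a_i>0$. By Lemma~\ref{parts} there is a root $\de$ such that $\al_i,\de$ is a mixed pair. By Lemma~\ref{mixed}(2), $a_i$ is a $p$-power and
$$(\lam,w_{\al_i}\de)=(\lam-a_i\al_i,\de)=0.$$
Suppose that $a_j>0$ for some $j\neq i$. The root $w_{\al_i}\de$ is orthogonal to $\lam$, so it does not involve $\al_j$. Hence the positive root $\de$ does not involve $\al_j$ either, and so $(\al_j,\de)\leq0$. We also have $(\al_j,\al_i)\leq0$. But $\al_j\in N$ forms a mixed pair with one of $\al_i$ and $\de$, which contradicts Lemma~\ref{mixed}(1).
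\end{proof}

\section{Proof of Theorem~\ref{main}}

It remains to find the possible values of $i$.

\begin{propo}\label{ineq}
If $\lam=q\om_i$, then $c_i\leq1$.
\end{propo}

\begin{proof}
Suppose that $c_i>1$. Let $S=W_\lam\al_i\subseteq N$, and let $\bar\ga$ denote the orthogonal projection of a root $\ga$ to the hyperplane $\om_i^\perp$. The sum of the roots in $S$ is fixed by $w_{\al_j}$ for all $j\neq i$, so it is a multiple of $\om_i$. Hence
\begin{equation}\label{sum}
\sum_{\ga\in S}\bar\ga=0.
\end{equation}
Let $\ga,\de$ be a mixed pair with $\ga\in S$. Then $(\ga,\om_i)=(\al_i,\om_i)$, and Lemma~\ref{mixed}(2) gives $(\ga,\de)=(\om_i,\de)$. So
\begin{equation}\label{acute}
(\bar\ga,\bar\de)=(\ga,\de)-\frac{(\ga,\om_i)(\om_i,\de)}{(\om_i,\om_i)}
=(\om_i,\de)\Bigl(1-\frac1{c_i}\Bigr)>0.
\end{equation}
Let $P$ be the part of $N$ containing $\al_i$, let $Q$ be the other part, and set $y=\sum_{\ga\in S\cap P}\bar\ga$. By \eqref{acute}, $(y,\bar\de)>0$ for all $\de\in Q$. As $Q$ is non-empty, $y\neq0$. On the other hand, \eqref{sum} gives
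$$(y,y)=-\sum_{\de\in S\cap Q}(y,\bar\de)\leq0,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
By Propositions~\ref{fund} and~\ref{ineq} and Lemma~\ref{table}, we have $\lam=q\om_i$, where $q$ is a $p$-power and $(G,i)$ is one of the listed pairs. So $V$ is $V_{\om_i}$ or a Frobenius twist of it. Up to a graph automorphism and the identifications $A_3=D_3$ and $C_2=B_2$, the module $V_{\om_i}$ is the natural module of a classical group, taken modulo its one-dimensional radical in type $B$ when $p=2$. This gives the stated dimensions.
\end{proof}

\begin{remk}
The proof of Lemma~\ref{orth} needs only that the weights not orthogonal to $\Psi$ all take the same value on $s$. So the conclusion of Theorem~\ref{main} holds for every non-regular, non-central $s\in T$ such that the derived group of $C_G(s)^\circ$ acts trivially on all but one of the eigenspaces of $s$, whatever their dimensions.
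\end{remk}

\section{Regular elements, and proof of Theorem~\ref{mult}}

For type $A_n$, and only there, we use two classical theorems. Let $\lam_0$ be a $p$-restricted dominant weight (any dominant weight if $p=0$), and let $U$ be the subgroup generated by the positive root subgroups. By Curtis's theorem, the vectors of $V_{\lam_0}$ annihilated by $\Lie(U)$ form the highest weight line. By Steinberg's theorem, if $p>0$ and $\lam_1$ is dominant, then $V_{\lam_0+p\lam_1}\cong V_{\lam_0}\otimes V_{p\lam_1}$; the second factor is the Frobenius twist of $V_{\lam_1}$, so $\Lie(G)$ annihilates it. See \cite[II.3.10, II.3.15--3.17]{Ja}.

In the next proof, the first case uses a $p$-power form of an observation in \cite[\S3]{Z23}. The second adapts the dimension count in \cite[Theorem 3.1]{TZ21}, and the bound $n+1$ that it produces is that of \cite[Theorem 1.1]{Z23}.

\begin{lemma}\label{reg}
Let $s\in T$ be regular, with almost simple spectrum on $V=V_\lam$. Then every non-zero weight of $V$ has multiplicity $1$.
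\end{lemma}

\begin{proof}
Suppose that $\mu\neq0$ has multiplicity at least $2$. Its $W$-conjugates have the same multiplicity, so they all take the value $e$ on $s$, where $e$ is the repeated eigenvalue.

Assume first that $G$ is not of type $A_n$. Let $\be$ be a root with $(\mu,\be)>0$, and use Lemma~\ref{string} to choose a $p$-power $q$ with $\mu-q\be\in\Om(V)$. Let $\ga$ be a root orthogonal to $\be$. The weights $\mu-q\be$ and $w_\ga(\mu-q\be)=w_\ga\mu-q\be$ both take the value $e\be(s)^{-q}\neq e$ on $s$, so they coincide. Thus $(\mu,\ga)=0$. Outside type $A_n$, every dominant root is a multiple of a fundamental weight \cite[Planches II--IX]{Bo}, so the roots orthogonal to $\be$ span $\be^\perp$. It follows that $\mu$ is proportional to $\be$. This holds for every root $\be$ not orthogonal to $\mu$, which is impossible in an irreducible root system of rank at least $2$.

Now let $G=A_n$. A Frobenius twist changes neither the weight multiplicities nor the eigenvalue multiplicities of $s$. So we may assume that $V=V_{\lam_0}\otimes M$, where $\lam_0\neq0$ is $p$-restricted and $\Lie(G)$ annihilates $M$. (If $p=0$, then $M$ is trivial.) As $s$ is non-scalar on $V_{\lam_0}$, a repeated eigenvalue on $M$ would give two distinct repeated eigenvalues on $V$. Hence $s$ has no repeated eigenvalue on $M$.

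Let $E$ be the $e$-eigenspace of $s$ on $V$, and let $X_j$ span $\Lie(U_{\al_j})$. In type $A_n$ the elements $X_1,\dots,X_n$ generate $\Lie(U)$. So their common kernel on $V$ is $v^+\otimes M$, where $v^+$ is a highest weight vector of $V_{\lam_0}$. This kernel meets $E$ in dimension at most $1$. Each $X_j$ maps $E$ into the eigenspace for $e\al_j(s)\neq e$, which has dimension at most $1$. Therefore $\dim E\leq n+1$. But the orbit $W\mu$ spans an $n$-dimensional space and has sum zero, so it has at least $n+1$ elements. This gives $\dim E\geq2(n+1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{mult}}]
We may assume that $V$ is non-trivial. Suppose that (1) holds for $s$. If $s$ is regular, (2) follows from Lemma~\ref{reg}. Otherwise $V$ is one of the modules in Theorem~\ref{main}, and all their weights have multiplicity $1$.

Conversely, suppose that (2) holds. As $T$ is not a finite union of proper closed subgroups, there is a non-central $s\in T$ on which distinct weights of $V$ take distinct values. Its eigenspaces are the weight spaces, so its spectrum is almost simple.
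\end{proof}

\end{document}
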